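\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,width=150mm,top=30mm,bottom=30mm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\ld}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\se}{\mathsf{e}}
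\newcommand{\sx}{\mathsf{x}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sech}{\operatorname{sech}}

\title{Convergence to solitons far above the scattering threshold\\ for the 2D focusing-focusing cubic-quintic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the 2D cubic-quintic NLS with two focusing terms, Luo proved that data of mass $c$ and positive virial scatter if their energy is below the ground state energy $m_c$. This level tends to zero as $c$ approaches the mass of the cubic ground state $Q$. We find an energy level $E_*>0$, independent of the mass, below which every $H^1$ solution with less mass than $Q$ scatters, blows up in finite time, or converges in $L^p$, $2<p<\infty$, to the family of ground states moving with one fixed velocity. No symmetry, decay or spectral hypothesis is made, and the statement fails at the mass of $Q$. For every mass up to that of $Q$ we also classify the solutions at and slightly above $m_c$, with trapping in place of convergence.
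\end{abstract}

\section{Introduction and main results}
We study the long time behaviour of $H^1$ solutions of
\begin{equation}\label{NLS}
i\pt_tu+\Delta u+|u|^2u+|u|^4u=0\quad\text{in }\R\times\R^2 .
\end{equation}
The mass, the energy and the virial are
\[
\mM(u)=\|u\|_2^2,\quad \mH(u)=\tfrac12\|\nabla u\|_2^2-\tfrac14\|u\|_4^4-\tfrac16\|u\|_6^6,\quad
\mK(u)=\|\nabla u\|_2^2-\tfrac12\|u\|_4^4-\tfrac23\|u\|_6^6 .
\]
Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^3$ and put $c_*=\mM(Q)$. For $0<c<c_*$ let
\[
m_c=\inf\{\mH(u):\mM(u)=c,\ \mK(u)=0\},
\]
and let $\mG_c$ be the set of minimizers, the \emph{ground states}. The following is known.

\begin{theorem}[\cite{Soave,Luo}]\label{known}
\begin{itemize}
\item[(i)] For $0<c<c_*$ we have $m_c>0$, and $\mG_c$ contains a positive radial function $S_c$, which solves $-\Delta S+\omega S=S^3+S^5$ for some $\omega=\omega_c>0$. The map $c\mapsto m_c$ is continuous and nonincreasing, and $m_c\to0$ as $c\uparrow c_*$.
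\item[(ii)] Solutions with data in $\mA=\{u:\mM(u)<c_*,\ \mH(u)<m_{\mM(u)},\ \mK(u)>0\}$ are global and scatter.
\item[(iii)] If $\mK>0$ is replaced by $\mK<0$ and $xu_0\in L^2$, the solution blows up in finite time.
\end{itemize}
\end{theorem}

Part (ii) is the main theorem of \cite{Luo}. We know of no classification for \eqref{NLS} on or above the curve $\mH=m_{\mM}$. For the 3D cubic equation, threshold solutions were classified by Duyckaerts and Roudenko \cite{DR}, and radial solutions slightly above the threshold by Nakanishi and Schlag \cite{NS}. For two focusing powers in dimensions $d\ge3$ see \cite{HKW,AIKN}, and for the endpoint problem in 2D with a defocusing quintic term see \cite{YZL}. Asymptotic stability of 2D ground states was proved in \cite{CT} for even perturbations under spectral hypotheses. Finite time blow-up below the ground state, without symmetry or finite variance, was recently obtained for pure powers by Yang \cite{Yang} and by Liu and Yang \cite{LY}.

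In our main result the energy bound does not depend on the mass. Since $m_c\to0$, it reaches arbitrarily large multiples of the threshold in Theorem \ref{known}.

\begin{theorem}\label{main}
There is $E_*>0$ with the following property. Let $u$ solve \eqref{NLS} with $u(0)\in H^1(\R^2)$,
\[
\mM(u)<c_*\quad\text{and}\quad\mH(u)\le E_* .
\]
Then, forward in time, exactly one of the following holds.
\begin{itemize}
\item[(i)] $u$ is global and scatters.
\item[(ii)] $u$ blows up in finite time.
\item[(iii)] $u$ is global and bounded in $H^1$, and there are $\xi_\infty\in\R^2$ and functions $\gamma(t)$, $y(t)$, $c(t)$ such that $c(t)$ stays in a compact subset of $(0,c_*)$, $y(t)/t\to2\xi_\infty$, and
\[
\lim_{t\to\infty}\big\|u(t)-e^{i\gamma(t)+i\xi_\infty\cdot x}S_{c(t)}(\cdot-y(t))\big\|_p=0\quad\text{for all }2<p<\infty .
\]
\end{itemize}
\end{theorem}

The mass condition cannot be relaxed.

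\begin{proposition}\label{sharp}
There is a forward global solution with $\mM(u)=c_*$ and $\mH(u)=0$ that does not scatter, although $\|\nabla u(t)\|_2\to0$ as $t\to\infty$.
\end{proposition}

Solutions of this kind were found for other perturbations of the mass-critical equation in \cite{weak}.

The first step towards Theorem \ref{main} holds along the whole threshold curve, including its endpoint. Put $m_{c_*}=0$ and $\mG_{c_*}=\{e^{i\gamma+i\xi\cdot x}\ld Q(\ld(x-y))\}$, with arbitrary parameters. Define
\[
d_c(v)=\dist_{H^1}(v,\mG_c)\quad(c<c_*),\qquad d_{c_*}(v)=\dist_{L^2}(v,\mG_{c_*})+\|\nabla v\|_2 .
\]

\begin{theorem}\label{trap}
For all $c\in(0,c_*]$ and $\eta>0$ there is $\epsilon>0$ such that every solution with $\mM(u)\le c+\epsilon$ and $\mH(u)\le m_c+\epsilon$, forward in time, scatters, blows up in finite time, or is global with $\limsup_{t\to\infty}d_c(u(t))\le\eta$.
\end{theorem}

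\begin{corollary}\label{threshold}
Let $\mM(u_0)=c\in(0,c_*)$.
\begin{itemize}
\item[(i)] If $\mH(u_0)<m_c$ and $\mK(u_0)<0$, then $u$ blows up in finite time in both time directions.
\item[(ii)] Let $\mH(u_0)=m_c$. If $\mK(u_0)=0$, then $u$ is a standing wave in $\mG_c$. If $\mK(u_0)>0$ (resp. $<0$), then $u$ scatters (resp. blows up in finite time) in one time direction. In the other direction it does the same or converges to $\mG_c$ in $H^1$.
\end{itemize}
\end{corollary}

\begin{remark}
These results fall short of full soliton resolution. In Theorem \ref{main}(iii) we do not prove that $c(t)$ converges, or that the remainder scatters in $H^1$. For ground states with mass far from $c_*$ we obtain only trapping above the threshold. The constant $E_*$ is not explicit.
\end{remark}

\subsubsection*{Roadmap for the proof of Theorem \ref{main}}
We first show that a solution which neither scatters nor blows up is trapped near $\mG_{c_*}$. This uses Dodson's theorems \cite{D1,D2} and a one-pass estimate in the sense of \cite{NS}. For the latter we localize the projection--averaging virial method of \cite{Yang,LY}. That method is due to these authors, who also note that it applies to combined powers; Corollary \ref{threshold}(i) is such an application.

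A trapped solution is close to a soliton only in $L^2$, and its radiation may carry much more energy than the soliton. We modulate with a pseudo-conformal parameter, as Merle and Rapha\"el do \cite{MR}. The condition $\mM(u)<c_*$ then makes the slow modes hyperbolic. The other modes are controlled by the absence of nonzero real eigenvalues and resonances for the linearized cubic equation. Related positivity properties were checked numerically in \cite{FMR}; we prove what we need analytically.

The main estimate is a Morawetz inequality at the parabolic scale $R\sim\sqrt t$. It is taken in the frame that moves with the mass contained in the ball of radius $R$ around the soliton, because this frame accelerates much less than the soliton itself. As in \cite{XLiu}, the exterior cubic term is handled by Strichartz estimates. Following the strategy of Martel and Merle \cite{MM}, we conclude by showing that every limit object is a soliton.

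\subsubsection*{Outline of the paper}
Sections \ref{sec:aux} and \ref{sec:var} contain known tools and variational estimates. Section \ref{sec:blow} proves the one-pass estimate, and Section \ref{sec:trap} proves Theorem \ref{trap}, Corollary \ref{threshold} and Proposition \ref{sharp}. Theorem \ref{main} is proved in Sections \ref{sec:mod} and \ref{sec:ext}. The spectral result is in Appendix \ref{app}.

\subsection{Notation and definitions}
We set $T_\ld v=\ld v(\ld\,\cdot)$, $\mE(v)=\frac12\|\nabla v\|_2^2-\frac14\|v\|_4^4$ and $\mI(v)=\frac16\|v\|_6^6$. Then
\begin{equation}\label{basic}
\mH=\mE-\mI,\qquad \mK=2\mE-4\mI=2(\mH-\mI),\qquad \|\nabla v\|_2^2\le2\mH+2\mI+\tfrac12\sqrt{6\mM\mI},
\end{equation}
the last by H\"older's inequality. A solution scatters forward if $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\infty$. We write $L^4(J)=L^4(J\times\R^2)$, and $(\cdot,\cdot)$ for the real $L^2$ product. We pass to subsequences without relabelling.

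\section{Auxiliary preliminaries}\label{sec:aux}
We use the standard $H^1$ theory \cite{Caz}. The existence time depends only on the $H^1$ norm, and weak limits of solutions bounded in $L^\infty_tH^1_x$ are solutions. The Gagliardo--Nirenberg inequality gives
\begin{equation}\label{quintic}
\||u|^4v\|_{4/3}\lesssim\|\nabla u\|_2^2\|u\|_4^2\|v\|_4 .
\end{equation}
Hence a solution bounded in $H^1$ on $[t_0,\infty)$ scatters if and only if it lies in $L^4([t_0,\infty))$. The bound in this space is stable under perturbations of the data that are bounded in $H^1$ and small in $L^2$ \cite[Lemma 2.3]{Luo}.

For a real weight $\phi$ with bounded gradient put
\begin{align*}
\mP_\phi(v)&=2\int\nabla\phi\cdot\im(\bar v\nabla v),\\
\mV_\phi(v)&=\int4\re\nabla^2\phi(\nabla v,\nabla\bar v)+\nabla\Delta\phi\cdot\nabla|v|^2-\Delta\phi\,\big(|v|^4+\tfrac43|v|^6\big).
\end{align*}
Along solutions, $\frac d{dt}\int\phi|u|^2=\mP_\phi(u)$ and $\frac d{dt}\mP_\phi(u)=\mV_\phi(u)$. Formally $\mV_{|x|^2}=8\mK$.

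The next lemma is \cite[Lemmas 2.4, 2.5]{Luo}, which go back to \cite{Cheng}, together with the superposition of nonlinear profiles at the end of the proof of \cite[Lemma 4.1]{Luo}. The uniform bounds needed there are those obtained in the proof of Theorem \ref{known}(ii).

\begin{lemma}\label{profiles}
Let $(\psi_n)$ be bounded in $H^1$ with $\limsup\mM(\psi_n)<c_*$. A subsequence has a linear profile decomposition in which $\mM$, $\mH$ and $\mI$ decouple. Each profile either has a spatial scale tending to infinity, or is a \emph{unit profile} $\phi_n=e^{-it_n\Delta}\phi(\cdot-x_n)$, where $e^{it_n\Delta}\psi_n(\cdot+x_n)\rightharpoonup\phi\neq0$ and $t_n\equiv0$ or $t_n\to\pm\infty$. Suppose that every unit profile satisfies $\phi_n\in\mA$ for large $n$ and $\limsup\mH(\phi_n)<m_{\mM(\phi)}$. Then for large $n$ the solutions with data $\psi_n$ are global and bounded in $L^4(\R)$.
\end{lemma}

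\begin{lemma}\label{cubic}
Let $v_n$ be maximal solutions of $i\pt_tv+\Delta v+|v|^2v=0$ with $\limsup\mM(v_n)\le c_*$. Suppose that their $L^4$ norms over both $t\le0$ and $t\ge0$ tend to infinity. Then $\dist_{L^2}(v_n(0),\mG_{c_*})\to0$.
\end{lemma}

\begin{proof}
By \cite{D1}, $c_*$ is the critical mass for uniform $L^4$ bounds. By \cite[Proposition 2.1]{TVZ}, $v_n(0)$ converges in $L^2$ modulo symmetries. By stability, the limit generates a solution of mass $c_*$ with infinite $L^4$ norm in both directions. By \cite{D2}, such a solution is a soliton or a pseudo-conformal transform of one, up to symmetries. The latter has finite norm in one direction.
\end{proof}

\section{Variational estimates}\label{sec:var}
Fix $c\in(0,c_*]$, write $m=m_c$, and define
\[
\mD=\mE-2\sqrt{m\mI}=\mH-m+(\sqrt{\mI}-\sqrt m)^2 .
\]
By \cite{W1}, $\mE(v)\ge\frac12(1-\mM(v)/c_*)\|\nabla v\|_2^2$. For $\mM(v)<c_*$ we have $\max_\ld\mH(T_\ld v)=\mE^2/4\mI$, and the maximum is attained where $\mK=0$. So for $c<c_*$, $m_c$ is the infimum of $\mE^2/4\mI$ at mass $c$. Multiplying a minimizer by a constant larger than $1$ shows that $m_c$ is strictly decreasing. In particular
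\begin{equation}\label{Dpos}
\mD(v)\ge0\quad\text{if }\mM(v)\le c .
\end{equation}
For $c<c_*$, an element of $\mG_c$ minimizes $\mD$ at fixed mass and has $\mI=m$. Hence $\mD'=\mH'$ there, and it generates a standing wave.

\begin{lemma}\label{tail}
Let $\|v\|_{H^1}\le B$ and $\mM(v)\le c+\epsilon$ with $0\le\epsilon\le1$. With constants depending on $c$ and $B$, the following hold.
\begin{itemize}
\item[(i)] $\mP_\phi(v)^2\lesssim(\mD(v)+C\epsilon)\int|\nabla\phi|^2|v|^2$.
\item[(ii)] There is $\eta_0>0$ such that, if $\mI(v)\ge m/2$ and $\|v\|_{L^2(|x-y|>R)}\le\eta_0$, then
\[
\int_{|x-y|>2R}|\nabla v|^2\lesssim\mD(v)+C\epsilon+R^{-2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta^2=c/(c+\epsilon)$. For (i) we argue as Banica \cite{Ban}: the quadratic polynomial $s\mapsto\mD(\theta e^{is\phi}v)$ is nonnegative by \eqref{Dpos}, and $|\mD(\theta v)-\mD(v)|\lesssim\epsilon$.

For (ii) take smooth cutoffs with $\chi_1^2+\chi_2^2=1$, $\chi_2=0$ on $B(y,R)$ and $\chi_1=0$ outside $B(y,2R)$. With $G=\|\chi_2\nabla v\|_2^2$, integration by parts and $\mI(v)\ge m/2$ give
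\[
\mD(v)\ge\mD(\chi_1v)+\tfrac12G-CR^{-2}-C\int\chi_2^2(|v|^4+|v|^6).
\]
For $k=2,3$, Sobolev's inequality yields
\[
\int\chi_2^2|v|^{2k}\lesssim\|\nabla(\chi_2|v|^k)\|_1^2\lesssim(G+R^{-2})\int_{|x-y|>R}|v|^{2k-2},
\]
and the last integral is small with $\eta_0$. Finally $\mD(\chi_1v)\ge-C\epsilon$.
\end{proof}

\begin{lemma}\label{conc}
Let $v_n\neq0$ satisfy $\limsup\mM(v_n)\le c$, $\mK(v_n)\le0$ and $\mI(v_n)\to m$. Put $\ld_n=\mI(v_n)^{-1/4}$. Up to a subsequence and translations, $T_{\ld_n}v_n$ converges in $H^1$ to some $\phi$ with $\mM(\phi)=c$ and $\mE(\phi)=2\sqrt m$.
\end{lemma}

\begin{proof}
The rescaled functions have $\mI=1$ and $\mE\le2\sqrt m+o(1)$, so they are bounded in $H^1$. By Lions' lemma, after translations they equal $\phi+r_n$ with $\phi\neq0$ and $r_n\rightharpoonup0$. For large $n$, $\mM(r_n)$ is smaller than $c$ by a fixed amount. The Brezis--Lieb lemma and \eqref{Dpos} give
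\[
2\sqrt m\ge\mE(\phi)+\lim\mE(r_n)\ge2\sqrt m\big(\sqrt{\mI(\phi)}+\sqrt{1-\mI(\phi)}\big)\ge2\sqrt m .
\]
It follows that $\mE(r_n)\to0$. Hence $\nabla r_n\to0$, $\mI(\phi)=1$ and $\mE(\phi)=2\sqrt m$. Strict monotonicity of $m_c$ forces $\mM(\phi)=c$.
\end{proof}

Let $L_+=-\Delta+1-3Q^2$, $L_-=-\Delta+1-Q^2$ and $\Lambda=1+x\cdot\nabla$. Recall from \cite{W2,Kwong} that $L_-\ge0$ with kernel $\R Q$, that $L_+\ge0$ on $Q^\perp$ with kernel spanned by $\nabla Q$, and that
\begin{equation}\label{ident}
L_+\Lambda Q=-2Q,\qquad L_-(|x|^2Q)=-4\Lambda Q,\qquad L_-(xQ)=-2\nabla Q .
\end{equation}
For small $\kappa\ge0$ the implicit function theorem gives a unique radial solution $P_\kappa$ near $Q$ of $-\Delta P+P=P^3+\kappa P^5$. It is smooth in $\kappa$, and it is $O(e^{-|x|/2})$ together with its derivatives in $x$ and $\kappa$. At $\kappa=0$ we have $L_+\pt_\kappa P=Q^5$. So by \eqref{ident},
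\begin{equation}\label{beta}
(\pt_\kappa P,Q)|_{\kappa=0}=-\beta,\qquad \mM(P_\kappa)=c_*-2\beta\kappa+O(\kappa^2),\qquad\beta=\tfrac13\|Q\|_6^6 .
\end{equation}

\begin{lemma}\label{branch}
For small $\kappa>0$ we have $T_{\sqrt\kappa}P_\kappa=S_c$, where $c=\mM(P_\kappa)$.
\end{lemma}

\begin{proof}
As $c\uparrow c_*$, Lemma \ref{conc} and radial symmetry show that a rescaling of $S_c$ converges to $Q$. The identity $\omega_cc=\|S_c\|_4^4+\|S_c\|_6^6-\|\nabla S_c\|_2^2$ then gives $\omega_c\to0$ and $T_{1/\sqrt{\omega_c}}S_c\to Q$. By local uniqueness $T_{1/\sqrt{\omega_c}}S_c=P_{\omega_c}$. Since $\kappa\mapsto\mM(P_\kappa)$ is injective near $0$, the claim follows.
\end{proof}

\section{Blow-up and the one-pass estimate}\label{sec:blow}
The following lemma is a variant of the construction in \cite{Yang,LY}. We include the proof because we need the localized form of (c).

\begin{lemma}\label{Phi}
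Fix $c>0$. Let $R\ge1$ and let $L$ be large. There is a bounded continuous function $\Phi$ on $\{v\in H^1:\mM(v)\le c+1\}$ with the following property. For each such $v$ there is a weight $\phi=\phi_1(x_1)+\phi_2(x_2)$, with $\phi_k\in H^3(\R)$, such that:
\begin{itemize}
\item[(a)] $\Phi(\tilde v)\le\Phi(v)+\int\phi\,(|\tilde v|^2-|v|^2)$ for all $\tilde v$;
\item[(b)] $|\phi_k''|\le1$, $|\phi_k'|\lesssim e^LR$ and $\int\nabla\phi\,|v|^2=0$;
\item[(c)] $\mV_\phi(v)\le4\mK(v)+C(L^{-1}+R^{-2})G+CLR^{-2}$ with $G=\|\nabla v\|_2^2$. If $\int_{B(y,R)}|v|^2\ge c/2$, one may take $G=\int_{|x-y|>2R}|\nabla v|^2$.
\end{itemize}
The constants depend only on $c$.
\end{lemma}

\begin{proof}
Let $\rho(x_1)=\int|v|^2dx_2$, $M=\int\rho$ and $f=\sqrt\rho$, so that $|f'|\le\|\pt_1v\|_{L^2_{x_2}}$. Let $\Gamma_{ab}$ be the Dirichlet Green function of $-\pt^2$ on $(a,b)$. For $s>0$ and $x\in\R$ define
\[
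w_s(x)=\sup_{a<x<b}\int\Gamma_{ab}(x,y)(\rho(y)-s)\,dy,\qquad
\rho^*(x)=\sup_{a<x<b}\frac{\int\Gamma_{ab}(x,y)\rho(y)\,dy}{\int\Gamma_{ab}(x,y)\,dy}.
\]
Then $\rho\le\rho^*$, and $\rho^*\to0$ at infinity. If $W''=\rho-s$, then $W+w_s$ is the least concave majorant of $W$. Hence $w_s\ge0$ is of class $C^{1,1}$, $\{w_s>0\}=\{\rho^*>s\}$, and $w_s''=(s-\rho)1_{\{\rho^*>s\}}$.

On a component $(a,b)$ of $\{w_s>0\}$ the supremum defining $w_s$ is attained at $(a,b)$. Also $\int_a^b\rho=s(b-a)$, so $b-a\le M/s$. Put $p_s(x)=\frac12(x-a)(b-x)$ on each component and $p_s=0$ elsewhere. Using the same intervals as competitors for another density $\tilde\rho$ or another level, we get
\[
0\le\int w_s\le\frac{M^3}{8s^2},\qquad\int\tilde w_s\ge\int w_s+\int p_s(\tilde\rho-\rho),\qquad\pt_sw_s(x)=-p_s(x)\ \text{ for a.e. }s .
\]
Let $s_*=c/(100R)$. Choose a smooth nondecreasing $\theta$ with $\theta=0$ on $(0,e^{-L}s_*]$, $\theta=1$ on $[s_*,\infty)$ and $|s\theta'|+|s^2\theta''|\lesssim1/L$. Set
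\[
\Phi_1=-\iint\theta'(s)w_s(x)\,dx\,ds,\qquad\phi_1=-\int\theta'(s)p_s\,ds=-\int\theta''(s)w_s\,ds .
\]
Define $\Phi_2,\phi_2$ in the same way from the other marginal, and put $\Phi=\Phi_1+\Phi_2$. Then $\Phi$ is bounded, (a) holds, and $|\phi_k'|\lesssim e^LR$. Property (a) implies continuity. Applied to translates of $v$, it gives $\int\nabla\phi|v|^2=0$.

The formula for $w_s''$ yields
\[
h:=1-\phi_1''=1-\theta(\rho^*)+\theta'(\rho^*)(\rho^*-\rho).
\]
So $0\le h\le2$, and $h$ vanishes outside $E=\{\rho^*\le s_*\}$. To estimate $h'$, note that $\rho^*$ is the supremum of the averages of $\rho$ against tent functions on intervals $(x-\alpha,x+\alpha')$ with apex $x$. The derivative in $x$ of such an average is $2(\rho_+-\rho_-)/(\alpha+\alpha')$, where $\rho_-$ and $\rho_+$ are the means of $\rho$ over $(x-\alpha,x)$ and $(x,x+\alpha')$. Comparison with tents of twice the length gives $\rho_\pm\le2\rho^*(x)$. Therefore also
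\[
|\rho_+-\rho_-|\lesssim\sqrt{\rho^*(x)}\int_{x-\alpha}^{x+\alpha'}|f'| .
\]
We use the first bound if $\alpha+\alpha'\ge R$ and the second otherwise. It follows that $\rho^*$ is absolutely continuous and
\[
|(\rho^*)'|\lesssim\rho^*/R+\sqrt{\rho^*}\,\mathrm M(1_{E'}f')\quad\text{on }E,
\]
where $E'$ is the $R$-neighbourhood of $E$ and $\mathrm M$ is the Hardy--Littlewood maximal operator. Since $|h'|\lesssim(|(\rho^*)'|+|\rho'|)/(L\rho^*)$, the maximal inequality gives $h'\in L^2$ and
\[
\int|h'\rho'|\lesssim L^{-1}(G_1+R^{-2}),\qquad G_1=\int_{E'\times\R}|\nabla v|^2 .
\]
On each line $x_1=\text{const}$ we have $\sup|v|^2\le\sqrt\rho\,\|\pt_2v\|_{L^2_{x_2}}$. Hence
\[
\int_{E\times\R}|v|^4\le s_*\sqrt{MG_1}\lesssim L^{-1}G_1+LR^{-2},\qquad\int_{E\times\R}|v|^6\le s_*^2G_1 .
\]
We insert $\phi_1''=1-h$ into $\mV_{\phi_1}$, drop the term $-4\int h|\pt_1v|^2$, and add the two directions. This proves (c) with $G=\|\nabla v\|_2^2$.

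Finally, let $B(y,R)$ carry mass at least $c/2$. The tent with $\alpha=\alpha'=8R$ gives $\rho^*\ge c/(32R)>s_*$ for $|x_1-y_1|\le3R$. Thus $E'\subset\{|x_1-y_1|>2R\}$, which gives the localized form of (c).
\end{proof}

Suppose that along a solution the right side of (c) is at most $-g(t)$ on $[t_1,t_2]$, with $g$ continuous. By (a), at each time $\Phi(u(t))$ is touched from above by a $C^2$ function whose second derivative there is at most $-g$. Hence $\frac{d^2}{dt^2}\Phi(u(t))\le-g$ in the sense of distributions. Comparing one-sided derivatives at the endpoints, we get
\begin{equation}\label{concave}
\int_{t_1}^{t_2}g\,dt\le\mP_{\phi^1}(u(t_1))-\mP_{\phi^2}(u(t_2)),
\end{equation}
where $\phi^j$ is the weight associated with $u(t_j)$.

\begin{lemma}\label{blow}
If $\mK(u(t))\le-\delta<0$ on the forward lifespan, then this lifespan is finite.
\end{lemma}

\begin{proof}
By \eqref{basic}, $1+\|\nabla u\|_2^2\le C|\mK|$. Choose $L$ and then $R$ so large that the right side of (c) is at most $-\delta$. A bounded function cannot have second derivative at most $-\delta$ on a half-line.
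\end{proof}

\begin{proposition}[One-pass estimate]\label{onepass}
Let $c\in(0,c_*]$ and $\sigma_*\in(0,1)$. There is $\sigma_1\in(0,\sigma_*/2)$ such that the following holds with $\epsilon=\sigma_1/2$. Let $\mM(u)\le c+\epsilon$ and $\mH(u)\le m+\epsilon$, and put $\sigma(t)=\mI(u(t))-m$. If $\sigma(t_1),\sigma(t_2)\le\sigma_1$, then $\sigma<\sigma_*$ on $[t_1,t_2]$. If $u$ is forward global, then $\sigma(t)<\sigma_*$ for all large $t$.
\end{proposition}

\begin{proof}
When $\sigma\ge\sigma_1$ we have $\mK\le-\sigma$ and $\mD\le\epsilon+\sigma$. So by Lemma \ref{blow} the second claim follows from the first. For the first, suppose that $\sigma\ge\sigma_1$ on $[t_1,t_2]$, with equality at the endpoints, and that $\sigma$ reaches $\sigma_*$.

When $\sigma\le1$, the $H^1$ norm is bounded by some $B=B(c)$. Let $\eta_0$ be as in Lemma \ref{tail}. By Lemma \ref{conc} there are $\sigma_0\in(0,1)$ and $K_0$, depending only on $c$, with the following property. If $\sigma_1\le\sigma\le\sigma_0$, then some ball of radius $K_0\sigma_1^{-1/4}$ carries mass at least $c/2$, and the $L^2$ norm outside it is at most $\eta_0$.

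Take $R=K\sigma_1^{-1/2}$ with $K\ge1$, and take $\sigma_1$ so small that $R\ge K_0\sigma_1^{-1/4}$. Then in Lemma \ref{Phi}(c) we may use $G\le C_0(c)\sigma$. For $\sigma\le\sigma_0$ this follows from Lemma \ref{tail}(ii), and for $\sigma\ge\sigma_0$ from \eqref{basic}. Fix $L$ and then $K$ large. For small $\sigma_1$ the right side of (c) is at most $-\sigma$. By \eqref{concave} and Lemma \ref{tail}(i),
\[
\int_{t_1}^{t_2}\sigma\,dt\lesssim\sum_{j=1,2}\Big(\sigma_1\int|\nabla\phi^j|^2|u(t_j)|^2\Big)^{1/2}.
\]
By (b), each integral on the right is bounded by a multiple of
\[
\iint\min\{|x-x'|,e^LR\}^2\,|u(t_j,x)|^2|u(t_j,x')|^2\,dx\,dx'.
\]
As $\sigma_1\to0$, Lemma \ref{conc} shows that the mass of $u(t_j)$ is tight at a scale not larger than $\sigma_1^{-1/4}=o(R)$. So this quantity is $o(R^2)=o(\sigma_1^{-1})$, and $\int_{t_1}^{t_2}\sigma\,dt=o(1)$.

On the other hand, by the local theory $\sigma$ stays above $\sigma_*/2$ for a time that depends only on $c$ and $\sigma_*$. This is a contradiction for small $\sigma_1$.
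\end{proof}

\section{Trapping by the ground states}\label{sec:trap}
In the next two lemmas $c<c_*$.

\begin{lemma}\label{PS}
Let $u_n$ be solutions on intervals $J_n\ni0$, uniformly bounded in $H^1$. Suppose that their $L^4$ norms over both $J_n\cap\{t\le0\}$ and $J_n\cap\{t\ge0\}$ tend to infinity, and that
\[
\limsup\mM(u_n)\le c,\qquad\limsup\mH(u_n)\le m,\qquad\limsup\mI(u_n(0))\le m .
\]
Up to a subsequence and translations, $u_n(0)\to\phi$ in $H^1$. Here $\mM(\phi)=c$, $\mH(\phi)=m$, $\mK(\phi)\ge0$, and the solution with data $\phi$ scatters in neither direction.
\end{lemma}

\begin{proof}
Apply Lemma \ref{profiles}. Every profile and every remainder has $\mI\le m+o(1)$, hence $\mH\ge-o(1)$ by \eqref{Dpos}. So every profile has $\mH\le m+o(1)$. A unit profile of mass $c'<c$ has $m<m_{c'}$ and $\mK\ge4\sqrt\mI(\sqrt{m_{c'}}-\sqrt\mI)>0$. Therefore some unit profile has mass $c$, and $u_n(0)=e^{-it_n\Delta}\phi(\cdot-x_n)+o(1)$ in $L^2$.

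If $|t_n|\to\infty$, the free evolution of $u_n(0)$ is small in $L^4$ in one direction. By \eqref{quintic} so is $u_n$, which is excluded. Thus $u_n(0,\cdot+x_n)\to\phi$ in $L^2\cap L^6$, with $\mH(\phi)\le m$ and $\mI(\phi)\le m$. By stability, the solution with data $\phi$ scatters in neither direction. If $\mH(\phi)<m$, then \eqref{Dpos} gives $\mI(\phi)<m$ and $\phi\in\mA$, contrary to Theorem \ref{known}. So $\mH(\phi)=m$, and the convergence is strong.
\end{proof}

\begin{lemma}\label{rigid}
A solution with $\mM(u)=c$, $\mH(u)=m$ and $\mK(u(0))>0$ is global and scatters in at least one time direction.
\end{lemma}

\begin{proof}
$\mK$ cannot vanish, since elements of $\mG_c$ are standing waves. So $\mI<m$, and $u$ is global and bounded in $H^1$. Moreover $\mD=(\sqrt m-\sqrt\mI)^2\lesssim\mK^2$.

Suppose that $u$ scatters in neither direction. Its momentum is zero, since otherwise a Galilean boost would lie in $\mA$. By Lemma \ref{PS} its orbit is precompact in $H^1$ modulo translations.

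Let $\chi$ be smooth and radially nondecreasing, equal to $|x|^2$ for $|x|\le3$ and constant for $|x|\ge4$. Put $\chi_R=R^2\chi(\cdot/R)$. For large $R$, compactness shows that $y\mapsto\int\chi_R(x-y)|u|^2$ has a unique minimizer $y(t)$. The minimizer is uniformly nondegenerate, and the $H^1$ norm of $u$ outside $B(y(t),R)$ is uniformly small.

Let $G=\int_{|x-y|>2R}|\nabla u|^2$. Since the momentum vanishes, $|\int\nabla^2\chi_R(x-y)\im(\bar u\nabla u)|\lesssim\sqrt G$. Differentiating the equation for the minimizer then gives $|\dot y|\lesssim\sqrt G$. So $A(t)=\mP_{\chi_R(\cdot-y(t))}(u(t))$ satisfies
\[
A'\ge8\mK-C(G+R^{-2}).
\]
When $\mK$ is below a small constant, Lemma \ref{tail}(ii) gives $G\lesssim\mK^2+R^{-2}$. Otherwise $G\ll\mK$ for large $R$. Together with Lemma \ref{tail}(i) we obtain
\[
A'\ge4\mK-C_1R^{-2},\qquad|A|\le C_1R\,\mK .
\]
If $|A|>C_1^2/R$ at some time, then $A'\ge3|A|/(C_1R)$ there. So $|A|$ grows exponentially in one time direction, which is impossible because $A$ is bounded. Hence $|A|\le C_1^2/R$ always, and $\int_0^1\mK\,dt\lesssim1/R$. Letting $R\to\infty$ contradicts $\mK>0$.
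\end{proof}

\begin{proof}[Proof of Theorem \ref{trap}]
Suppose that the theorem fails. Then there are forward global, non-scattering solutions $u_n$ with $\mM\le c+o(1)$, $\mH\le m+o(1)$ and $\limsup_{t\to\infty}d_c(u_n(t))>\eta$. By Proposition \ref{onepass}, $\mI(u_n)\le m+o(1)$ on some half-lines $[T_n,\infty)$. There $u_n$ is bounded in $H^1$ and has infinite $L^4$ norm. Choose $t_n$ with $d_c(u_n(t_n))>\eta$ and $\|u_n\|_{L^4([T_n,t_n])}\ge n$.

If $c<c_*$, Lemmas \ref{PS} and \ref{rigid} show that $u_n(t_n)$ converges modulo translations to an element of $\mG_c$. This is a contradiction.

If $c=c_*$, then $\sup_{t\ge T_n}\|\nabla u_n\|_2\to0$ by \eqref{basic}. Let $v_n$ solve the cubic equation with $v_n(t_n)=u_n(t_n)$. By \eqref{quintic} and the $L^2$ stability theory \cite{TVZ}, $\|u_n-v_n\|_{L^4(J)}\to0$ on intervals $J\subset[T_n,\infty)$ that contain $t_n$ and on which $u_n$ is bounded in $L^4$. So the $L^4$ norms of $v_n$ on both sides of $t_n$ tend to infinity. Lemma \ref{cubic} gives $d_{c_*}(u_n(t_n))\to0$, again a contradiction.
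\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
In (i), \eqref{Dpos} gives $\mI>m$ initially and excludes $\mI=m$ at all times. So $\mK\le2(\mH-m)<0$, and Lemma \ref{blow} applies.

In (ii) the sign of $\mK=2(m-\mI)$ is preserved, and Theorem \ref{trap} applies for every $\eta$. If $\mK>0$, we use Lemma \ref{rigid}. If $\mK<0$, scattering is excluded by $\mI>m$, and convergence to $\mG_c$ in both directions is excluded by Proposition \ref{onepass}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $u_n(0)=e^{-ib_n|x|^2}T_{1/n}Q$, with $b_n>0$ chosen so that $\mH=0$. The variance of $u_n$ is concave and initially decreasing, so $u_n$ blows up forward in time. Let $t_n$ be the first time at which $\mI=1$. Since $\|\nabla u_n(0)\|_2\lesssim1/n$, rescaling and the local theory give $t_n\gtrsim n^2$.

Then $u_n(t_n+t)$ converges weakly to a solution $V$ on $(-\infty,0]$. By radial compactness, $\mI(V(0))=1$, $\mH(V)\le0$ and $\mM(V)\le c_*$. Lemma \ref{blow} excludes $\mH(V)<0$, and Corollary \ref{threshold}(i) excludes $\mM(V)<c_*$. A nonzero solution of zero energy cannot scatter. So Theorem \ref{trap} gives $d_{c_*}(V(t))\to0$ as $t\to-\infty$, and $\overline{V(-t)}$ is the required solution.
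\end{proof}

\section{Modulation of a trapped solution}\label{sec:mod}
Let $0<\eta\ll\delta\ll1$ be absolute constants, with $\delta$ chosen first. Let $E_*$ be the number $\epsilon$ that Theorem \ref{trap} gives for $c_*$ and $\eta$. Let $u$ be as in Theorem \ref{main}, forward global and non-scattering. Then $d_{c_*}(u(t))\le2\eta$ for $t\ge t_*$. From now on the constants in $\lesssim$ and $O(\cdot)$ are absolute, while $C$ may depend on $\delta$, $\eta$ and $u$.

Let $\Upsilon$ be the decaying radial solution of $L_+\Upsilon=|z|^2Q$. By \eqref{ident}, $(Q,\Upsilon)=\frac12\|zQ\|_2^2$. The implicit function theorem gives $C^1$ parameters $\ld,b,\gamma,y,\xi$ such that
\begin{equation}\label{dec}
u(t,x)=\ld^{-1}e^{i\gamma+i\xi\cdot(x-y)-ib|z|^2/4}(P_\kappa+\ve)(z),\qquad z=\frac{x-y}\ld,\quad\kappa=\ld^{-2},
\end{equation}
where $\ve=\ve_1+i\ve_2$ satisfies
\begin{equation}\label{orth}
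(\ve_1,|z|^2Q)=(\ve_1,z_kQ)=(\ve_2,\Lambda Q)=(\ve_2,\pt_kQ)=(\ve_2,\Upsilon)=0 .
\end{equation}
Indeed, the Jacobian at $Q$ is triangular with nonzero diagonal. Put $\tilde\ve=e^{-ib|z|^2/4}\ve$. We have
\[
\|\ve\|_2+|b|+\ld^{-1}+|\xi|\lesssim\eta,\qquad\|\nabla\tilde\ve\|_2\lesssim\eta\ld .
\]
The bound on $\ld^{-1}+|\xi|$ holds because a fixed part of the mass of $u$ lies at frequencies $\gtrsim\ld^{-1}+|\xi|$. Write $u=U+g$, where $U$ is the contribution of $P=P_\kappa$ to \eqref{dec}. Then $\|g\|_{H^1}\lesssim\eta$.

\begin{lemma}\label{scale}
The scale $\ld(t)$ is bounded.
\end{lemma}

\begin{proof}
If $\ld(t_n)\to\infty$, then $\sup_s\|e^{is\Delta}U(t_n)\|_\infty\to0$. So every unit profile of $u(t_n)$ has $H^1$ norm $\lesssim\eta$. Since $\mM(u)<c_*$, Lemma \ref{profiles} shows that $u$ scatters, a contradiction.
\end{proof}

Let $ds=\ld^{-2}dt$, and let a dot denote $\pt_t$. Define $p=(p_1,\dots,p_5)$ by
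\begin{gather*}
p_1=b+\ld_s/\ld,\qquad p_2=\ld(\dot y-2\xi),\qquad p_3=\ld^2(\dot\gamma-\xi\cdot\dot y+|\xi|^2)-1,\\
p_4=\ld^3\dot\xi+\tfrac12bp_2,\qquad p_5=\tfrac14(b_s+b^2)-\tfrac12bp_1 ,
\end{gather*}
and put $\Pi=ip_1\Lambda+ip_2\cdot\nabla+p_3+p_4\cdot z-p_5|z|^2$. Substituting \eqref{dec} into \eqref{NLS} gives
\begin{gather}
i\ve_s-L_+\ve_1-iL_-\ve_2=\Pi(P+\ve)-2i\kappa(b-p_1)\pt_\kappa P+\mathcal R,\label{eps}\\
|\mathcal R|\lesssim e^{-|z|/2}(\kappa|\ve|+|\ve|^2)+|\ve|^3+\kappa|\ve|^5 .\nonumber
\end{gather}
For an integer $n=n(\delta)$ chosen below, let $\varpi_n(z)=\min\{1,e^{(n-|z|)/20}\}$, and define
\[
a=(\ve_1,Q),\qquad\ell=\|e^{-|z|/10}\ve\|_2,\qquad X=\ell+\|\varpi_n\nabla\tilde\ve\|_2,\qquad Z=|p|+\sqrt\kappa\,|b| .
\]
The Gagliardo--Nirenberg inequality and $\kappa\|\nabla\tilde\ve\|_2^2\lesssim\eta^2$ give
\begin{equation}\label{nonlin}
\int e^{-|z|/5}\big(|\ve|^2+|\ve|^3+\kappa|\ve|^5\big)\lesssim\ell X,\qquad\big\|e^{-|z|/5}(|\ve|^2+\kappa|\ve|^4)\big\|_2\lesssim\eta X .
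\end{equation}

\begin{lemma}\label{hyper}
We have $|p|\lesssim|a|+\kappa|b|+\eta X$. On every interval $J$,
\[
\int_JZ^2ds\lesssim1+\eta\int_JX^2ds .
\]
\end{lemma}

\begin{proof}
Pair the imaginary part of \eqref{eps} with $|z|^2Q$ and $z_kQ$, and the real part with $\pt_kQ$, $\Lambda Q$ and $\Upsilon$. By \eqref{ident} and \eqref{orth}, the only linear term that survives is $(\ve_1,L_+\Lambda Q)=-2a$. Using $(Q,\Lambda Q)=0$, $(|z|^2Q,\Lambda Q)=-\|zQ\|_2^2$ and \eqref{nonlin}, we obtain
\[
|p|\lesssim|a|+\kappa|b|+\eta X,\qquad p_5=2a\|zQ\|_2^{-2}+O\big(\eta(X+\kappa|b|)\big).
\]
Pairing the imaginary part with $Q$ and using \eqref{beta} gives
\[
a_s=2\beta\kappa b+O(\kappa^2|b|+\kappa X+X^2).
\]
Since $b_s=4p_5+2bp_1-b^2$, $|a|\lesssim X$ and $\sqrt\kappa+|b|\lesssim\eta$, it follows that
\[
(ab)_s=8a^2\|zQ\|_2^{-2}+(2\beta\kappa-a)b^2+O(\eta X^2+\eta\kappa b^2).
\]
We now use the mass condition:
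\[
c_*>\mM(u)\ge\mM(P)+2(\ve_1,P)=c_*-2\beta\kappa+2a+O(\eta\kappa).
\]
Hence $2\beta\kappa-a\ge\beta\kappa/2$. As $ab$ is bounded, integration in $s$ proves the claim.
\end{proof}

\begin{lemma}\label{obs}
For each $\delta>0$ there is $n$ such that, for all $\tau\in\R$ and all complex $W=(v,w)\in H^1\times H^1$,
\begin{multline*}
\|e^{-|z|/10}W\|_2\le\delta\|\varpi_n\nabla W\|_2+n\|(L_+v-\tau w,L_-w-\tau v)\|_{H^{-2}(B(0,n))}\\
+n\Big|\int vzQ\Big|+n\Big|\int w\Upsilon\Big| .
\end{multline*}
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(\tau_n,W_n)$ whose left side equals $1$. The weighted Poincar\'e inequality
\[
\|e^{-|z|/20}W\|_2\lesssim\|e^{-|z|/20}\nabla W\|_2+\|W\|_{L^2(B(0,1))}
\]
and Rellich's theorem give a limit $W\neq0$ in the weighted $L^2$ space of the left side. This limit has $\nabla W\in L^2$ and $\int vzQ=\int w\Upsilon=0$. Since $W\ne0$, the equations force $\tau_n$ to be bounded. So $L_+v=\tau w$ and $L_-w=\tau v$ for some $\tau\in\R$. Proposition \ref{spec} gives $\tau=0$. Then $v$ is a combination of the $\pt_kQ$ and $w$ is a multiple of $Q$. The orthogonality conditions give $W=0$, a contradiction.
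\end{proof}

Set $\se=(\ell+Z)/\ld$ and $\sx=\|\varpi_n\nabla\tilde\ve\|_2/\ld$. Then $\se+\sx\lesssim\eta$ and $|\dot y-2\xi|\le\se$.

\begin{proposition}\label{local}
On every bounded interval $J\subset[t_*,\infty)$ we have $\int_J\se^2dt\le C+\delta\int_J\sx^2dt$.
\end{proposition}

\begin{proof}
By \eqref{eps}, \eqref{nonlin} and $|b_s|\lesssim|p|+b^2$, the function $\tilde\ve$ solves $i\tilde\ve_s=L_+\tilde\ve_1+iL_-\tilde\ve_2$ up to an error of size $C_n(Z+\eta X)$ in $H^{-2}(B(0,n))$. It satisfies \eqref{orth} up to $O(\eta\ell)$.

Multiply $\tilde\ve$ by a cutoff in $s$ that is supported in $J$ and equals $1$ except within unit distance of the endpoints. Take the Fourier transform in $s$, and apply Lemma \ref{obs} to $(\hat{\tilde\ve}_1,-i\hat{\tilde\ve}_2)$. Plancherel's theorem gives
\[
\int_J\ell^2ds\le C_n+O(\delta^2)\int_JX^2ds+C_n\int_J(Z^2+\eta^2X^2)\,ds .
\]
Insert Lemma \ref{hyper}, take $\eta$ small in terms of $n$, and return to the variable $t$.
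\end{proof}

\section{Extinction of the radiation}\label{sec:ext}
Put $f(g)=|g|^2g+|g|^4g$. The radiation solves $i\pt_tg+\Delta g+f(g)=F$, where
\[
|F|\lesssim\ld^{-3}e^{-|z|/3}\big(Z+|\ve|+|\ve|^2+\kappa|\ve|^4\big).
\]
By \eqref{nonlin},
\begin{equation}\label{F}
\|F\|_{L^1_x}+\ld\|e^{|z|/8}F\|_{L^2_x}\lesssim\se+\eta\sx .
\end{equation}

Let $R(t)\ge R_0$ be Lipschitz with $|\dot R|\le1/R$. We take $R_0=R_0(u)$ so large that, by Lemma \ref{scale}, all tails of $U$, $F$ and $\varpi_n$ outside $B(y,R)$ are $O(R^{-10})$. Let $\chi$ be a smooth cutoff, equal to $1$ on $B(0,1)$ and supported in $B(0,3/2)$. Define
\begin{gather*}
\chi_R=\chi\Big(\frac{x-y}R\Big),\qquad\zeta=\frac{\int\chi_R\im(\bar u\nabla u)}{\int\chi_R|u|^2},\qquad D=\nabla-i\zeta,\qquad N=\|Dg\|_{L^2(B(y,2R))},\\
\phi=(R^2+|x-y|^2)^{1/2},\qquad\mJ=2\int\nabla\phi\cdot\im(\bar gDg).
\end{gather*}
The quantities $\zeta$, $N$ and $\mJ$ are $O(\eta)$. They depend on the function $R$ only through its present value.

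\begin{proposition}[Morawetz estimate]\label{morawetz}
Suppose that $R$ has at most three intervals of monotonicity on $J=[t_1,t_2]$. Then
\[
\frac1C\int_J\Big(\frac{N^2+\se^2+\sx^2+\|g\|_4^4}R+|\dot\zeta|\Big)dt\le\mJ(t_2)-\mJ(t_1)+C\max_J\frac1R+C\int_J\frac{dt}{R^3}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the moving frame.} Expand $\im\int\chi_R\bar uDu=0$ with $u=U+g$. The term quadratic in $U$ is $(\xi-\zeta)\mM(P)$, up to a tail. The cross terms are $O(\ell/\ld+\eta|\xi-\zeta|)$, and the term quadratic in $g$ is $O(\eta N)$. Therefore
\begin{equation}\label{frame}
|\xi-\zeta|+|\dot y-2\zeta|\lesssim\se+\eta N+R^{-2},\qquad\sx\lesssim N+\se+R^{-2}.
\end{equation}
The Gagliardo--Nirenberg inequality, applied to a cutoff of $|g|$, gives
\begin{equation}\label{GNloc}
\int_{B(y,3R/2)}(|g|^4+|g|^6)+\big\||g|^3+|g|^5\big\|_{L^2(B(y,3R/2))}\lesssim\eta(N^2+R^{-2}).
\end{equation}
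Now differentiate $\im\int\chi_R\bar uDu=0$, using the local conservation of momentum in the Galilean frame with velocity $2\zeta$. Apart from $\dot\zeta\int\chi_R|u|^2$, all terms contain derivatives of $\chi_R$. On their support $u=g$ up to a tail. Hence
\begin{equation}\label{accel}
|\dot\zeta|\lesssim R^{-1}\big((|\dot y-2\zeta|+|\dot R|)N+N^2+R^{-2}\big)\lesssim R^{-1}(N^2+\se^2+R^{-2}).
\end{equation}

\emph{Step 2: the Morawetz identity.} Let $j=\im(\bar gDg)$ and $\mathsf H=\re\int\nabla^2\phi(Dg,\overline{Dg})$. Then
\begin{align*}
\dot\mJ={}&4\mathsf H-\int\Delta^2\phi\,|g|^2-\int\Delta\phi\,\big(|g|^4+\tfrac43|g|^6\big)-2\int\nabla^2\phi(\dot y-2\zeta,j)+2\dot R\int\pt_R\nabla\phi\cdot j\\
&-2\dot\zeta\cdot\int\nabla\phi\,|g|^2+2\re\int\bar F(2\nabla\phi\cdot Dg+\Delta\phi\,g).
\end{align*}
The radial and angular eigenvalues of $\nabla^2\phi$ are $R^2/\phi^3$ and $1/\phi$. So $\mathsf H\ge N^2/(12R)$ and $0\le\Delta\phi\le2/R$. Also $|\Delta^2\phi|\lesssim R^{-3}$. The remaining terms are estimated as follows.
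\begin{itemize}
\item By Cauchy--Schwarz, the fourth term is at most $\mathsf H+O(\eta^2|\dot y-2\zeta|^2/R)$ in absolute value.
\item The vector $\pt_R\nabla\phi=-R(x-y)/\phi^3$ is radial. So the fifth term is at most $\mathsf H+O(\dot R^2/R)$ in absolute value.
\item The sixth term is $O(\eta^2|\dot\zeta|)$.
\item Since $|\nabla\phi|\le\ld|z|/R$, \eqref{F} bounds the last term by a multiple of
\[
R^{-1}(\se+\eta\sx)(\sx+\se+\eta|\xi-\zeta|).
\]
\end{itemize}
Put $g_{\rm e}=(1-\chi_R)g$. We have $\|g\|_6^6\lesssim\|\nabla g\|_2^2\|g\|_4^4$, and by \eqref{GNloc}, $\|g\|_4^4\lesssim\|g_{\rm e}\|_4^4+\eta(N^2+R^{-2})$. With \eqref{frame} and \eqref{accel} we obtain, for an absolute constant $K$,
\begin{equation}\label{Jdot}
\dot\mJ\ge\frac1R\Big(\frac{N^2}{12}-K\big(\se^2+\|g_{\rm e}\|_4^4+R^{-2}\big)\Big).
\end{equation}

\emph{Step 3: the exterior cubic term.} We have $i\pt_tg_{\rm e}+\Delta g_{\rm e}+f(g_{\rm e})=G$, where
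\begin{align*}
G={}&-2\nabla\chi_R\cdot(\nabla-\tfrac i2\dot y)g-\Delta\chi_R\,g-i\dot R\,\pt_R\chi_R\,g\\
&+(1-\chi_R)(F-f(g))+f(g_{\rm e}).
\end{align*}
By \eqref{frame} and \eqref{GNloc},
\[
\|G\|_2\lesssim R^{-1}(N+\se+R^{-1})+\eta(N^2+R^{-2})\lesssim\eta N^2+\se^2+\eta^{-1}R^{-2}.
\]
Recall that $\|g_{\rm e}\|_{H^1}\lesssim\eta$. On any interval where $\|G\|_{L^1_tL^2_x}$ is below a small absolute constant, Strichartz estimates and \eqref{quintic} bound $g_{\rm e}$ in $L^4$ by $1$. Subdividing, we get $\int_{J'}\|g_{\rm e}\|_4^4\,dt\lesssim1+\int_{J'}\|G\|_2\,dt$ for every interval $J'\subset J$. Together with Proposition \ref{local} and \eqref{frame}, this gives
\[
\int_{J'}\big(\se^2+\|g_{\rm e}\|_4^4\big)dt\le C+\int_{J'}\big(O(\delta)N^2+CR^{-2}\big)dt .
\]
Each superlevel set of $1/R$ consists of at most two intervals. Integrating over the levels, we may therefore insert the weight $1/R$, with the constant term replaced by $C\max_J1/R$. For small $\delta$ the result combines with \eqref{Jdot} to bound $\int_JN^2/R$. The other terms then follow from this last inequality, \eqref{frame} and \eqref{accel}.
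\end{proof}

We may assume that $t_*\ge R_0^2$. First take $R=\sqrt t$. Then $\mJ$ is bounded and $\mJ(t_2)-\mJ(t_1)\ge-Ct_1^{-1/2}$, so $\mJ$ converges. Moreover $\dot\zeta$ is integrable, so $\zeta$ has a limit $\xi_\infty=O(\eta)$. After a Galilean transformation we may assume that $\xi_\infty=0$.

Next, for $T\ge R_0^2$ and large $t_0$, take
\[
R(t)^2=\min\{t,\ T+2|t-t_0|\}.
\]
This equals $t$ outside $[t_0/2,2t_0]$. Proposition \ref{morawetz} gives
\begin{equation}\label{global}
\int_{t_*}^\infty\frac{\se^2+\sx^2+\|g\|_4^4}R\,dt\le C,
\end{equation}
uniformly in $t_0$ and $T$. On $[t_0/2,2t_0]$ the increment of $\mJ$ tends to zero as $t_0\to\infty$. So on this interval the integral in Proposition \ref{morawetz} is at most $CT^{-1/2}+o(1)$. In particular $|\zeta|\le CT^{-1/2}+o(1)$ there. For $|t-t_0|\le T$ we have $T\le R^2\le3T$. Using \eqref{frame} and $|b|\le C\se$, we conclude that
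\begin{equation}\label{window}
\limsup_{t_0\to\infty}\int_{t_0-T}^{t_0+T}\Big(\|\nabla g\|_{L^2(B(y,\sqrt T))}^2+|\xi|^2+|\dot y|^2+b^2\Big)dt\le C,
\end{equation}
with $C$ independent of $T$.

\begin{lemma}\label{near}
Let $t_n\to\infty$. Along a subsequence, $u(t_n,\cdot+y(t_n))\rightharpoonup e^{i\gamma_0}S_c(\cdot-y_0)$ in $H^1$, where $|y_0|\le C$ and $c$ lies in a fixed compact subset of $(0,c_*)$.
\end{lemma}

\begin{proof}
The modulation parameters have bounded derivatives. So along a subsequence $u(t_n+t,\cdot+y(t_n))$ converges weakly to a solution $V$ on $\R$, and $V=U_\infty+g_\infty$ is of the form \eqref{dec}. We use the same letters for the limiting parameters. By \eqref{window} and Fatou's lemma,
\begin{equation}\label{finite}
\int_\R\big(\|\nabla g_\infty\|_2^2+|\xi|^2+|\dot y|^2+b^2\big)dt<\infty .
\end{equation}
For large $r$, the local conservation of mass gives
\[
\Big|\frac d{dt}\int\Big(1-\chi\Big(\frac{x-y}r\Big)\Big)|V|^2\Big|\le\frac Cr\big(\|\nabla g_\infty\|_2+|\dot y|\big)+Ce^{-r/C}.
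\]
Integrate between $0$ and $t$ with $r=K|t|^{1/2}$, and use \eqref{finite}. This yields
\[
\limsup_{|t|\to\infty}\int_{|x-y(t)|>2K|t|^{1/2}}|g_\infty(t)|^2\le C/K .
\]
By \eqref{finite} there are times $\tau_k\to+\infty$, and likewise $\tau_k\to-\infty$, at which $|\tau_k|(\|\nabla g_\infty\|_2^2+|\xi|^2+b^2)\to0$. At these times
\[
\int_{|x-y|\le2K|\tau_k|^{1/2}}|g_\infty|^2\lesssim K|\tau_k|^{1/2}\|g_\infty\|_4^2\lesssim K|\tau_k|^{1/2}\|\nabla g_\infty\|_2\to0 .
\]
Since $K$ is arbitrary, $g_\infty(\tau_k)\to0$ in $H^1$. By Lemmas \ref{scale} and \ref{branch}, $V(\tau_k)$ converges modulo phases and translations to some $S_c$, with $c$ in a fixed compact set.

Thus $\mM(V)=c$ and $\mH(V)=m_c$, and $V$ is global and scatters in neither direction. By Corollary \ref{threshold}, $V$ is a standing wave. Hence $V(0)$ lies in the orbit of $S_c$ under phases and translations, which is closed. Its centre is bounded because $\|V(0)-U_\infty(0)\|_2\lesssim\eta$.
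\end{proof}

\begin{lemma}\label{far}
If $t_n\to\infty$ and $|x_n-y(t_n)|\to\infty$, then $u(t_n,\cdot+x_n)\rightharpoonup0$.
\end{lemma}

\begin{proof}
Let $W(t)$ be a weak limit of $u(t_n+t,\cdot+x_n)$. Since $\dot y$ is bounded, $W(t)$ is also the weak limit of $g(t_n+t,\cdot+x_n)$. So $W$ is a small solution of \eqref{NLS}, and $e^{iT\Delta}W(-T)\to W_-$ in $H^1$ as $T\to\infty$.

We have $\|F\|_1+\|f(g)\|_1\lesssim\se+\sx+\|g\|_4^2$. Use Duhamel's formula, the dispersive estimate, and \eqref{global} with $t_0=t_n$. Since $R^2\le3(t_n-t)$ for $t\le t_n-T$, we get
\begin{align*}
\big\|e^{iT\Delta}g(t_n-T)-e^{i(t_n-t_*)\Delta}g(t_*)\big\|_\infty
&\lesssim\int_{t_*}^{t_n-T}\frac{\se+\sx+\|g\|_4^2}{t_n-t}\,dt\\
&\le C\Big(\int_{t_*}^{t_n-T}\frac{R\,dt}{(t_n-t)^2}\Big)^{1/2}\le CT^{-1/4}.
\end{align*}
The free wave $e^{i(t_n-t_*)\Delta}g(t_*)$, translated by $x_n$, tends weakly to zero. Hence $\|e^{iT\Delta}W(-T)\|_\infty\le CT^{-1/4}$. So $W_-=0$, and $W=0$ by conservation of mass.
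\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The three alternatives exclude each other. Suppose that neither (i) nor (ii) holds, and let $t_n\to\infty$. By Lemmas \ref{near} and \ref{far}, along a subsequence the difference
\[
u(t_n)-e^{i\gamma_0}S_c(\cdot-y(t_n)-y_0)
\]
tends weakly to zero after any sequence of translations. By Lions' lemma it tends to zero in $L^4$.

Therefore the $L^4$ distance from $u(t)$ to the set of functions $e^{i\gamma}S_c(\cdot-y')$ tends to zero, where $|y'-y(t)|\le C$ and $c$ ranges over the compact set of Lemma \ref{near}. Interpolation with the $H^1$ bound gives convergence for all $p\in(2,\infty)$. By \eqref{window}, $y(t)/t\to0$. Undoing the Galilean transformation yields (iii).
\end{proof}

\appendix
\section{The linearized cubic equation}\label{app}
The proof below uses a factorization in the spirit of \cite{CGNT,Martel}. For $\tau>1$ it uses a comparison argument from infinity of the kind found in \cite{LiYang,CGP}.

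\begin{proposition}\label{spec}
Let $\tau\in\R$, and let $v,w\in H^1_{\rm loc}(\R^2)$ satisfy $\nabla v,\nabla w\in L^2$, $L_+v=\tau w$ and $L_-w=\tau v$. If $\tau\neq0$, then $v=w=0$. If $\tau=0$, then $v$ and $w$ lie in the $L^2$ kernels of $L_+$ and $L_-$.
\end{proposition}

We first record some properties of $Q$. Recall that $q=-Q'/Q$ is positive for $r>0$, and that $q=1+\frac1{2r}+O(r^{-2})$ at infinity. Put
\[
k=q/r,\qquad e=q^2-1+\tfrac12Q^2,\qquad h=1+2e-2k .
\]
The equation for $Q$ gives
\begin{equation}\label{odes}
(Q^2e)'=-2Q'^2/r,\qquad(rq)'=r(e+\tfrac12Q^2),\qquad e'=2q(e-k).
\end{equation}
In particular $e>0$, and $rq$ is increasing.

\begin{lemma}\label{Qlem}
For $r>0$ we have $e<k$, $e'<0$, $k'<0$ and $h>0$. Moreover, $r^2Q^2\le2\nu^2\sech^2(\nu(\log r-t_0))$ for some $\nu\in(0,1)$ and $t_0\in\R$.
\end{lemma}

\begin{proof}
Since $(rQ^2)'=Q^2(1-2rq)$, the function $rQ^2$ first increases and then decreases. Also
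\[
(q-1)'=(q+1-1/r)(q-1)+Q^2-1/r .
\]
Suppose that $q$ reaches $1$ from below at two points $r_1<r_2$. Then $rQ^2\ge1$ at both points, so $rQ^2>1$ between them. An integrating factor then gives $q(r_2)>1$, a contradiction. So $q-1$ changes sign once, from negative to positive.

The function $r^2Q^2(e-k)$ vanishes at $0$ and at $\infty$, and its derivative is $rQ^2(q^2-1)$. Hence $e<k$, and so $e'<0$. By \eqref{odes}, $2k$ is the mean over $B(0,r)$ of the decreasing function $e+\frac12Q^2$. Thus $k'<0$.

Likewise $r^2Qh$ vanishes at $0$ and at $\infty$, and its derivative is $r^2Qq(2e-1)$. Since $e$ is decreasing, $h>0$.

Finally, view $\varphi=\log(rQ)$ as a function of $t=\log r$. Then $\varphi'=1-rq$ and $\varphi''<-\frac12e^{2\varphi}$. So $\varphi'^2+\frac12e^{2\varphi}$ starts from $1$ and attains its minimum $\nu^2<1$ at the maximum point $t_0$ of $\varphi$. Integrating $|\varphi'|\ge(\nu^2-\frac12e^{2\varphi})^{1/2}$ from $t_0$ gives the last claim.
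\end{proof}

\begin{proof}[Proof of Proposition \ref{spec}]
For $\tau=0$, $v$ and $w$ grow at most polynomially, so they decay exponentially. Otherwise we may assume that $\tau>0$ and that $(v,w)\neq0$ is real and lies in one angular sector $l\ge0$. We denote the radial profiles by the same letters. The system reads
\[
(-\Delta+1\mp\tau)(v\pm w)=Q^2(3v\pm w).
\]
Standard ODE asymptotics and the condition $\nabla v,\nabla w\in L^2$ give the following, and similarly for derivatives.
\begin{itemize}
\item If $\tau<1$, then $v$ and $w$ decay exponentially.
\item If $\tau=1$, then $v$ and $w$ both equal $\alpha r^{-l}$ up to exponentially small terms, for some $\alpha\in\R$.
\item If $\tau>1$, then after normalization $(v,w)=r^{-1/2}e^{-\mu r}((1,-1)+o(1))$, where $\mu=\sqrt{1+\tau}$.
\end{itemize}

\emph{Case $l\ge1$, $\tau>1$.} Let $r_0\ge0$ be the last zero of $vw$. If $v(r_0)=0$, then the form of $L_+$ on $v1_{\{r>r_0\}}$ equals $\tau\int_{r>r_0}vw<0$. This contradicts $L_+\ge0$ on $Q^\perp$. If $w(r_0)=0$, we argue in the same way with $L_-$.

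\emph{Case $l\ge1$, $\tau\le1$.} The pair $(v,w)$ lies in the null space of the form
\[
\mathcal B=\int(|\nabla v|^2-3Q^2v^2)+\int(|\nabla w|^2-Q^2w^2)+\tfrac{1-\tau}2\|v+w\|_2^2+\tfrac{1+\tau}2\|v-w\|_2^2 ,
\]
where the third term is absent if $\tau=1$. In the variable $t=\log r$, Lemma \ref{Qlem} bounds the first two terms from below by the forms of
\[
-\pt_t^2+l^2-6\nu^2\sech^2(\nu(t-t_0))\quad\text{and}\quad-\pt_t^2+l^2-2\nu^2\sech^2(\nu(t-t_0)).
\]
Below $l^2$, the first operator has the eigenvalues $l^2-4\nu^2$ and $l^2-\nu^2$, and the second has only $l^2-\nu^2$. So $\mathcal B$ is positive definite for $l\ge2$, a contradiction. For $l=1$ it is positive definite on a hyperplane. But $\mathcal B(Q',sQ')<0$ for small $s>0$. This vector and $(v,w)$ span a plane on which $\mathcal B\le0$, again a contradiction.

\emph{Reduction for $l=0$.} Put $\varrho=r^3Q^2$, $\Theta w=(w/Q)'/r$ and $B\theta=-(r^2Q^2\theta)'/(rQ)$. Then $L_-=B\Theta$. The adjoint of $B:L^2(dr)\to L^2(r\,dr)$ is $\varrho\,\Theta$. So $\mathcal T=\varrho\,\Theta L_+B$ is formally self-adjoint of order four. It annihilates constants, because $B1=-2\Lambda Q$. Consequently
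\[
\mathcal T\theta=-(\mathcal N\theta')',\qquad\mathcal N\psi=-(\varrho\psi')'+W\psi .
\]
A computation gives $W=rQ^2(3-2rq+6r^2e+r^2Q^2)$; we only use that $|W|\lesssim r(1+r)^2Q^2$. The function $\theta=\Theta w$ is smooth and radial, and it solves $\mathcal T\theta=\tau^2\varrho\theta$.

\emph{Case $l=0$, $\tau>1$.} For large $r$ we have $\theta>0$, $\theta\to0$, and $rQ\theta'=-((\mu-1)^2+o(1))v<0$. Let $r_0\ge0$ be the last zero of $\theta'$, and put $\tilde\theta=(\theta-\theta(r_0))1_{\{r>r_0\}}$. Then $B\tilde\theta\in H^1\cap Q^\perp$, and
\[
(L_+B\tilde\theta,B\tilde\theta)=2\pi\tau^2\int_{r_0}^\infty\varrho\,\theta\tilde\theta\,dr<0 .
\]
This contradicts $L_+\ge0$ on $Q^\perp$.

\emph{Case $l=0$, $\tau\le1$.} Put $\psi=\theta'$ and $Y=\int_r^\infty\varrho\theta$. Integrating the equation from infinity gives
\[
\mathcal N\psi=\tau^2Y,\qquad-(Y'/\varrho)'=\psi,\qquad Y(0)=0 .
\]
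We compare with the constant function $1$, which satisfies $L_+L_-1=1+2eQ^2$. Let
\[
\theta_0=\Theta1=k/Q,\qquad\theta_1=\Theta(2eQ^2)=2kQ(e-2k).
\]
Then $\mathcal T\theta_0=\varrho(\theta_0+\theta_1)$. By Lemma \ref{Qlem},
\[
\psi_0:=\theta_0'=\frac h{rQ}>0,\qquad\theta_1'=2Q\big(qke-k'(4k-e)\big)>0 .
\]
Let $\bar\theta_j$ be the mean of $\theta_j$ with respect to $\varrho\,dr$. Since $\theta_j$ is increasing, $Y_j=\int_r^\infty\varrho(\theta_j-\bar\theta_j)$ is positive for $r>0$. As $\mathcal N\psi_0$ vanishes at $0$ and at $\infty$, we have $\bar\theta_0+\bar\theta_1=0$. Thus
\[
\mathcal N\psi_0=Y_0+Y_1,\qquad-(Y_0'/\varrho)'=\psi_0 .
\]
Apply Kato's inequality to the equations for $\psi$ and $Y$, test them with $\psi_0$ and $Y_0$ on $(0,r)$, and add. The boundary terms at $0$ vanish, and we obtain
\[
\int_0^r\big(|\psi|Y_1+(1-\tau^2)|Y|\psi_0\big)\le\varrho\,|\psi_0\psi'-\psi\psi_0'|+\varrho^{-1}|Y_0Y'-YY_0'| .
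\]
The function $w$ equals a constant $\alpha$ up to exponentially small terms, with $\alpha=0$ if $\tau<1$. Hence $(\psi,Y)-\alpha(\psi_0,Y_0)$ is exponentially smaller than $(Q^{-1},Q)$, and the right side tends to zero as $r\to\infty$.

So $\psi=0$, and $Y(0)=0$ gives $\theta=0$. Then $w$ is a multiple of $Q$, so $v=L_-w/\tau=0$ and $w=L_+v/\tau=0$. This contradiction completes the proof.
\end{proof}

\end{document}
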